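\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
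\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}

\title{Categories of holomorphic vector bundles on noncommutative abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An abelian variety $X$ of any dimension and a real N\'eron--Severi class $\theta$ determine a noncommutative complex torus. We identify the category of all holomorphic vector bundles on this torus with an explicit subcategory of $D^b(X)$. This subcategory is the heart of a bounded $t$-structure for a dense $G_\delta$ set of $\theta$, and for every transcendental $\theta$ if $X$ is a surface. On every abelian threefold of Picard number at least two, however, there are uncountably many transcendental $\theta$ for which it is not even abelian. The same examples disprove a conjecture of Polishchuk on boundary $t$-structures.
\end{abstract}

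\maketitle

\section*{Introduction}

In this paper we determine how far the description of holomorphic bundles on noncommutative two-tori extends to higher dimensions. For irrational $\theta$, Polishchuk and Schwarz \cite{PS} identified the derived category of standard holomorphic bundles on $T_\theta$ with the category of stable objects on an elliptic curve, and placed the bundles themselves in the heart of a tilted $t$-structure. Polishchuk \cite{P1} then proved that this heart is the category of all holomorphic bundles, which is therefore abelian.

We replace the elliptic curve by a complex abelian variety $X$ of dimension $g$, and the number $\theta$ by a class in $\NS(X)\otimes\R$. Our first result holds for all $X$ and all $\theta$ (Theorem \ref{equivthm}). \emph{The category $\Hol(T_\theta)$ of holomorphic bundles is equivalent to the category $\CC_\theta$ of objects of $D^b(X)$ that have cohomology only in degree zero after every rational twist near $\theta$, and its bounded derived category is $D^b(X)$.}

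The case $g=1$ suggests that $\CC_\theta$ is the heart of a bounded $t$-structure as soon as $\theta$ is sufficiently irrational. Call $\theta$ transcendental if its coordinates are algebraically independent over $\Q$. We prove that \emph{$\CC_\theta$ is a heart for a dense $G_\delta$ set of $\theta$ in every dimension} (Theorem \ref{genericthm}), and \emph{for every transcendental $\theta$ if $g=2$} (Theorem \ref{surfthm}, where the hypothesis is weaker). In dimension three the expectation is false. \emph{If $X$ contains an abelian threefold of Picard number at least two, then $\Hol(T_\theta)$ is not abelian for uncountably many transcendental $\theta$} (Theorem \ref{counterthm}).

The counterexample comes from a curve of genus three in its Jacobian. The Fourier--Mukai transform of a line bundle of degree one on the curve is a twisted ideal sheaf of the same curve. This makes the cohomology of its rational twists self-similar, and the exceptional classes $\theta$ are given by continued fractions of traceless matrices.

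On the level of derived categories, Mukai duality for noncommutative tori of any dimension was formulated by Block \cite{Bl} and proved by Antweiler and Block \cite{AB}, for a larger class of tori than ours. Their equivalence concerns cohesive modules, that is, complexes with a flat superconnection. The full faithfulness in Theorem \ref{equivthm} is in substance a special case of it, and we include a short direct proof. What that theorem adds is the determination of the objects that are vector bundles, and the fact that they generate. Our vanishing theorem is modelled on the one-dimensional case in \cite{P1}.

On the commutative side the closest work is Polishchuk's recent paper \cite{P3}. He attaches a preaisle in $D^b(X)$ to every real class, conjectures that it is always the aisle of a $t$-structure \cite[\S3.1]{P3}, and proves this for surfaces. He also announces a sequel relating the resulting hearts on surfaces to noncommutative tori. Theorem \ref{surfthm} gives such a relation; its proof uses Mukai's lemma in the manner of \cite{P3} and of Lahoz \cite{L}. Theorem \ref{genericthm} proves the conjecture for generic classes in all dimensions, and Theorem \ref{counterthm} disproves it in every dimension $g\ge3$. The functions studied in that proof are the cohomological rank functions of Jiang and Pareschi \cite{JP}, computed with semihomogeneous bundles as in \cite{AP}.

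Several questions remain open. We do not know whether $\CC_\theta$ is a heart for Lebesgue almost every $\theta$ when $g\ge3$, or for every transcendental $\theta$ on a threefold of Picard number one. Our examples do not decide whether the functions of \cite{JP} are piecewise polynomial along the ray of a polarization.

\section{Preliminaries}

\subsection{Semihomogeneous bundles}

Let $X=V/\Lambda$ be a complex abelian variety of dimension $g\ge1$, and let $\Phi:D^b(X)\to D^b(\hat X)$ be the Fourier--Mukai transform. We view the elements of $\NS_\R=\NS(X)\otimes\R$ as Hermitian forms on $V$, linear in the first argument, and write $\alpha<\beta$ if $\beta-\alpha$ is positive definite. Unless stated otherwise, $\xi,\eta,\zeta$ denote rational classes. For $F\in D^b(X)$ put
$$\chi_\theta(F)=\int_X e^\theta\ch(F).$$
This is a polynomial in $\theta$ with rational coefficients. A class is \emph{transcendental} if no nonzero polynomial with rational coefficients vanishes at it.

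Let $\WW_\xi$ be the set of simple semihomogeneous bundles on $X$ whose slope $c_1/\rk$ is $-\xi$. We use the following facts from \cite{M1}, \cite{M2}, \cite{Ma}.

\smallskip\noindent
(W1) The set $\WW_\xi$ is one orbit of $\Pic^0(X)$. For $W\in\WW_\xi$ one has $\ch(W)=\rk(W)e^{-\xi}$, so $\chi(W,F)=\rk(W)\chi_\xi(F)$.

\smallskip\noindent
(W2) Each $W\in\WW_\xi$ has a factor of automorphy $\rho(\la)\exp(-\pi\xi(z,\la)-\frac\pi2\xi(\la,\la))$, where $\rho$ is an irreducible unitary projective representation of $\Lambda$. Hence duals, tensor products, pull-backs under homomorphisms and direct images under isogenies of such bundles are direct sums of simple semihomogeneous bundles. Their restrictions to smooth curves are semistable.

\smallskip\noindent
(W3) If $\xi$ is nondegenerate with $k$ positive eigenvalues, then $W\in\WW_\xi$ has cohomology only in degree $k$. Moreover $\Phi(W)=W'[-k]$, where $W'$ is simple semihomogeneous of slope $\xi^{-1}$ and rank $|\chi(W)|$.

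\subsection{The $t$-structures of rational classes}

Choose $W\in\WW_\xi$ and set $\Psi(F)=\Phi(W^\vee\otimes F)$. Let $D_\xi^{\le0}$ and $D_\xi^{\ge0}$ be the preimages under $\Psi$ of the two halves of the standard $t$-structure. By (W1) they do not depend on $W$. These are the quasi-standard $t$-structures of \cite{P2}. The next lemma is essentially \cite[Prop.~2.1]{P3}; we prove it in the form we need.

\begin{lem}\label{ratlem}
(a) The pair $(D_\xi^{\le0},D_\xi^{\ge0})$ is a bounded $t$-structure. One has $F\in D^{\le0}_\xi$ if and only if $\Ext^{>0}(W,F)=0$ for all $W\in\WW_\xi$.

\noindent
(b) Every $F\in D_\xi^{\le0}$ is a direct summand of an iterated extension of objects $W[i]$ with $i\ge0$, $W\in\WW_\eta$, $\eta<\xi$. There are also morphisms $P\to F$ with cone in $D_\xi^{\le-1}$, where $P$ is a direct sum of members of $\WW_\eta$ and $\eta<\xi$ is arbitrarily close to $\xi$.

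\noindent
(c) If $\Ext^{<0}(W,F)=0$ for all $W\in\WW_\xi$, then $F\in D_\xi^{\ge0}$, and $F$ is a direct summand of an iterated extension of objects $W[g-i]$ with $i\ge0$, $W\in\WW_\eta$, $\eta>\xi$.

\noindent
(d) If $\eta<\xi$ then $\WW_\eta\subset D_\xi^{\le0}$, $D_\eta^{\le0}\subset D_\xi^{\le0}$ and $D_\xi^{\ge0}\subset D_\eta^{\ge0}$. Moreover $D_\xi^{\le0}=\bigcup_{\eta<\xi}D_\eta^{\le0}$.
\end{lem}

\begin{proof}
(a) The derived fibres of $\Psi F$ are the complexes $\RHom(W',F)$ with $W'\in\WW_\xi$, which gives the second assertion. The left adjoint of $\Psi$ is $\Psi'(G)=W\otimes\Phi^{-1}(G)$. The bundle $W\otimes W^\vee$ is a sum of line bundles in $\Pic^0(X)$, one of them trivial. So $F$ is a summand of $\Psi'\Psi F$, and $\Psi\Psi'G$ is a sum of translates of $G$.

For $F\in D_\xi^{\le0}$ and $F'\in D_\xi^{\ge1}$ we obtain $\Hom(F,F')\subset\Hom(\Psi F,\Psi F')=0$. Applying $\Psi'$ to the truncation triangle of $\Psi F$ gives a truncation triangle for $\Psi'\Psi F$. Since idempotents split in $D^b(X)$, the summand $F$ has one too.

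(b) Let $M$ be a very ample line bundle on $\hat X$, with class $m$. By (W2) and (W3), for $n>0$ the object $\Psi'(M^{-n})$ is a sum of members of $\WW_{\xi-(nm)^{-1}}$. Resolve $\Psi F$ by a complex in degrees $\le0$ whose terms are sums of such $M^{-n}$. A brutal truncation far enough to the left contains $\Psi F$ as a summand. Applying $\Psi'$ gives the first assertion. The term of degree zero can be taken to be $(M^{-n})^{\oplus r}$ with $n$ arbitrarily large. The composition $\Psi'(M^{-n})^{\oplus r}\to\Psi'\Psi F\to F$ then gives the second assertion.

(c) The derived dual of $\Psi F$ lies in $D^{\le0}(\hat X)$. Resolve it as in (b) and dualize. It remains to note that $\Psi'(M^n)$ is a sum of objects $W'[g]$ with $W'\in\WW_{\xi+(nm)^{-1}}$.

(d) The first inclusion follows from (W2), (W3) and (a). The second follows from the first and (b), and the third follows by taking orthogonals. The last assertion follows from (b), which involves only finitely many classes $\eta$.
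\end{proof}

\begin{defi}
For $\theta\in\NS_\R$ put $D_\theta^{\le0}=\bigcup_{\xi<\theta}D_\xi^{\le0}$. Let $\CC_\theta\subset D^b(X)$ be the full subcategory of objects $F$ such that $\Ext^i(W,F)=0$ for all $i\ne0$, all $W\in\WW_\xi$ and all $\xi$ in some neighbourhood of $\theta$.
\end{defi}

The category $D^{\le0}_\theta$ is the preaisle $\mathcal U_{-\theta}$ of \cite{P3}. By Lemma \ref{ratlem},
\begin{equation}\label{Ceq}
\CC_\theta=\bigcup_{\xi'<\theta<\xi''}D_{\xi'}^{\le0}\cap D_{\xi''}^{\ge0}.
\end{equation}
For $W\in\WW_\xi$, one has $W\in\CC_\theta$ if $\xi<\theta$, and $W[g]\in\CC_\theta$ if $\xi>\theta$.

\subsection{Noncommutative tori}

Fix $\theta\in\NS_\R$. The algebra $A=A_\theta$ of smooth functions on $T_\theta$ consists of the series $\sum_{\la\in\Lambda}a_\la U_\la$ with rapidly decreasing coefficients, where
$$U_\la U_\mu=\exp(\pi i\operatorname{Im}\theta(\la,\mu))U_{\la+\mu},\qquad U_\la^*=U_{-\la}.$$
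Its trace $\tr$ is the coefficient $a_0$. Linear coordinates $z_1,\dots,z_g$ on $V$ give commuting derivations $\delta_j(U_\la)=z_j(\la)U_\la$, which define the complex structure of $T_\theta$.

\begin{defi}
A \emph{holomorphic bundle} on $T_\theta$ is a finitely generated projective right $A$-module $E$ with commuting operators $\nabla_1,\dots,\nabla_g$ such that $\nabla_j(ea)=\nabla_j(e)a+e\delta_j(a)$. Morphisms are $A$-linear maps commuting with the $\nabla_j$. We denote this exact category by $\Hol(T_\theta)$.
\end{defi}

For $g=1$ this is the definition of \cite{PS}, up to normalization. Let $R=A[\nabla_1,\dots,\nabla_g]$ be the ring of differential polynomials, and let $D(R)$ be the derived category of right $R$-modules. Holomorphic bundles are the $R$-modules that are finitely generated and projective over $A$. The Koszul resolution shows that $\Ext_R^*(E,E')$ is computed by the Dolbeault complex
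\begin{equation}\label{dolb}
\Hom_A(E,E')\otimes{\textstyle\bigwedge^\bullet}V,\qquad d=\sum_j\eps_j\,[\nabla_j,\cdot\,],
\end{equation}
where $\eps_j$ is exterior multiplication by the $j$th basis vector.

\section{Holomorphic structures}

\subsection{Metrics and cohomology}

Fix a Hermitian inner product on $V$ and use orthonormal coordinates. A \emph{metric} on a holomorphic bundle is a presentation $E=pA^n$ with $p=p^*=p^2$. It gives the inner product $\tr(e'^*e)$ on $E$. We have $\nabla_j=p\delta_j+a_j$ with $a_j\in pM_n(A)p$. So $\nabla_j$ has the formal adjoint $\nabla_j^*=p\bar\delta_j+a_j^*$, where $\bar\delta_j(U_\la)=\overline{z_j(\la)}U_\la$. The curvature $\Omega_{jk}=[\nabla_j^*,\nabla_k]$ is $A$-linear, hence bounded.

Give $\Hom_A(E,E')$ the inner product $\tr(\psi^*\phi)$. The adjoint of $[\nabla_j,\cdot\,]$ is then $[\nabla_j^*,\cdot\,]$, and we denote these operators again by $\nabla_j$ and $\nabla_j^*$. Put $\iota_j=\eps_j^*$ and $\kappa_{jk}(\phi)=\Omega'_{jk}\phi-\phi\Omega_{jk}$. The relation $\iota_j\eps_k+\eps_k\iota_j=\delta_{jk}$ gives two formulas for the Laplacian $\Delta=dd^*+d^*d$ of (\ref{dolb}):
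\begin{equation}\label{bochner}
\Delta=\sum_j\nabla_j^*\nabla_j-\sum_{j,k}\eps_k\iota_j\kappa_{jk}
=\sum_j\nabla_j\nabla_j^*+\sum_{j,k}\iota_j\eps_k\kappa_{jk}.
\end{equation}
The following lemma is standard (compare \cite{P1}, \cite{MR}).

\begin{lem}\label{hodgelem}
The operator $\Delta$ has discrete spectrum and smooth eigenvectors. The space $\Ext^q_R(E,E')$ is finite-dimensional and isomorphic to the kernel of $\Delta$ in degree $q$. The trace pairing between $\Ext_R^q(E,E')$ and $\Ext_R^{g-q}(E',E)$ is perfect.
\end{lem}

\begin{proof}
The space $\Hom_A(E,E')=p'M_{n'\times n}(A)p$ is a direct summand of $M_{n'\times n}(A)$. Let $\mathcal D_0$ be the operator $d+d^*$ for the trivial bundles $A^n$ and $A^{n'}$. Its square multiplies the Fourier mode $\la$ by $|\la|^2$. Extend the operator $d+d^*$ for $E,E'$ by the compression of $\mathcal D_0$ to the complementary summand. The result differs from $\mathcal D_0$ by left and right multiplications by matrices over $A$. These are bounded on every Sobolev space $\ell^2(\Lambda,(1+|\la|)^s)$.

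Hence $d+d^*$ is essentially self-adjoint with compact resolvent, elliptic regularity holds, and the Hodge decomposition follows. For the trace pairing, the differentials of the two complexes are transpose to each other up to sign. So the antilinear map $\phi\mapsto\star\phi^*$ identifies their harmonic forms, and the pairing is perfect.
\end{proof}

\subsection{Standard bundles}

For a holomorphic vector bundle $W$ on $X$, let $\TT^q(W)$ be the space of smooth $(0,q)$-forms $f$ on $V$, with values in the pull-back of $W$, such that $e^{-\pi\theta(z,z)/2}f$ is of Schwartz class. Decay is measured with any metric and connection pulled back from $X$. Put
$$(fU_\la)(z)=\exp\big(-\pi\theta(z,\la)-\tfrac\pi2\theta(\la,\la)\big)f(z+\la),\qquad \nabla_jf=-z_jf.$$
In each Schwartz seminorm the operators $U_\la$ grow polynomially in $\la$. A direct check now shows that $(\TT^\bullet(W),\bar\partial)$ is a complex of right $R$-modules. Short exact sequences of bundles split smoothly, so this construction is exact in $W$. It defines an exact functor
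$$\TT:D^b(X)\to D(R),$$
which runs in the direction opposite to the transform of \cite{PS}.

\begin{prop}\label{stdprop}
Let $W\in\WW_\xi$. Suppose that $h=\theta-\xi$ is definite, and choose orthonormal coordinates in which $h=\sum h_j|z_j|^2$. Then $\TT(W)$ has cohomology only in degree $0$ if $h>0$, and only in degree $g$ if $h<0$. This cohomology $E_W$ is a holomorphic bundle, and it has a metric with $\Omega_{jk}=\delta_{jk}/(\pi h_j)$. If $h>0$, there is a nonzero morphism from $E_W$ to the trivial bundle $(A,\delta_j)$.
\end{prop}

\begin{proof}
Trivialize the pull-back of $W$ by (W2), and multiply all forms by $e^{-\pi h(z,z)/2}$. The complex becomes the Koszul complex of the operators $b_j=\partial/\partial\bar z_j+\frac\pi2h_jz_j$ on $\C^r\otimes\Sch(V)$, where $r=\rk W$. The operators $Z_j=z_j-b_j/(\pi h_j)$ and their adjoints commute with all $b_k$ and $b_k^*$, and
$$[b_j,b_k^*]=\pi h_j\delta_{jk},\qquad [Z_j^*,Z_k]=\frac{\delta_{jk}}{\pi h_j}.$$
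The element $U_\la$ acts as $\rho(\la)^{-1}\otimes\exp\sum_j\pi h_j\big(z_j(\la)Z_j^*-\overline{z_j(\la)}Z_j\big)$.

A metaplectic operator therefore identifies $\Sch(V)$ with $\Sch(\R^g)\hat\otimes\Sch(\R^g)$, so that the $b_j$ act on the first factor and the $Z_j$ on the second. The $b_j$ become multiples of annihilation operators if $h>0$, and of creation operators if $h<0$. Expanding in Hermite functions, we find that the cohomology is $\C^r\otimes\Sch(\R^g)$, in degree $0$ or $g$ respectively. The $b_j$ act trivially on it, so $\nabla_j$ acts as $-Z_j$.

On $\Sch(\R^g)$ the lattice $\Lambda$ acts through the Schr\"odinger representation. By Rieffel's theorem \cite[\S\S2--3]{R}, this is a finitely generated projective $A_h$-module, and its $L^2$ inner product comes from a metric. Since $\rho$ is unitary, $\C^r\otimes A_h$ is isometrically isomorphic to $A^r$. This proves the assertions about $E_W$ and its curvature.

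If $h>0$, the elements of $E_W$ are entire $\C^r$-valued functions. For a nonzero linear form $\ell$ on $\C^r$, the map $e\mapsto\sum_\la\ell\big((eU_{-\la})(0)\big)U_\la$ is a nonzero $R$-linear map $E_W\to A$.
\end{proof}

\subsection{Vanishing and nonvanishing}

\begin{prop}\label{vanprop}
(a) If $W\in\WW_\xi$, $W'\in\WW_{\xi'}$ and $\xi'<\xi<\theta$, then $\Ext_R^{>0}(E_W,E_{W'})=0$.

\noindent
(b) Let $E$ be a holomorphic bundle and $W\in\WW_\xi$. If $\theta-\xi$ is definite and sufficiently small, depending only on $E$, then $\Hom_{D(R)}(\TT W,E[i])=0$ for $i\ne0$.

\noindent
(c) If $E\ne0$ and $\theta-\xi$ is positive definite and sufficiently small, then $\Hom_R(E_W,E)\ne0$.
\end{prop}

\begin{proof}
(a) Take $h=\theta-\xi$ as the inner product on $V$ and diagonalize $h'=\theta-\xi'$. Then $\kappa_{jk}=\delta_{jk}(1/h'_j-1)/\pi$ with $h'_j>1$. By the first formula in (\ref{bochner}), $\Delta$ is positive in positive degrees.

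(b) Suppose $|h_j|<t$ for all $j$, and consider the complex (\ref{dolb}) for the pair $(E_W,E)$. The curvature of $E$ contributes to (\ref{bochner}) an operator whose norm is at most a constant $c$ depending only on $E$. If $h>0$, the first formula gives
\begin{equation}\label{gap}
\Delta\ge\frac1{\pi t}-c
\end{equation}
in degrees $q>0$. If $h<0$, the second formula gives (\ref{gap}) in degrees $q<g$, and in this case $\TT W=E_W[-g]$. It remains to take $t$ small.

(c) We first show that $A$ is a direct summand of some $E^k$ as an $A$-module. Write $E=pA^n$, and let $I$ be the two-sided ideal generated by the entries of $p$. The torus $\Hom(\Lambda,U(1))$ acts on $A$. Every translate of $p$ is homotopic, hence conjugate, to $p$. So $I$ contains all translates of $\sum_ip_{ii}$. Their averages over the subgroups of $m$-torsion points converge to the scalar $\tr(p)>0$. Since the invertible elements of $A$ form an open set, $I=A$, and the claim follows.

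Fix a split injection $s:A\to E^k$. Let $f:E_W\to A$ be a nonzero morphism of holomorphic bundles, and put $\phi=sf$. Then $\|f\|\le c_1\|\phi\|$ and $\|d\phi\|=\|(ds)f\|\le c_2\|f\|$, with constants independent of $W$. Suppose that $\Hom_R(E_W,E^k)=0$. Applying $d$ shows that every eigenvalue of $\Delta$ in degree $0$ is an eigenvalue in degree $1$. So (\ref{gap}) gives $\|d\phi\|^2\ge(\frac1{\pi t}-c)\|\phi\|^2$, which is impossible for small $t$.
\end{proof}

\section{Derived categories of holomorphic bundles}

\subsection{The equivalence}

\begin{thm}\label{equivthm}
For every $\theta\in\NS_\R$ the functor $\TT$ is fully faithful. It induces equivalences
$$\CC_\theta\simeq\Hol(T_\theta),\qquad D^b(X)\simeq D^b(\Hol(T_\theta)).$$
\end{thm}

\begin{proof}
\emph{Step 1: $\TT$ is fully faithful.}
Let $L$ be a very ample line bundle with $c_1(L)+\theta>0$. Any $g+1$ consecutive powers of $L$ generate $D^b(X)$ as a thick subcategory \cite[Thm.~4]{O}. So it suffices to compare $\Ext^*(L^a,L^b)$ with $\Ext_R^*(E_{L^a},E_{L^b})$ for $b>a\ge1$. Both vanish in positive degrees, the second by Proposition \ref{vanprop}(a).

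The module $E_{L^a}$ is a space of entire functions in which the polynomials are $L^2$-dense. An $R$-linear map $\phi:E_{L^a}\to E_{L^b}$ is $L^2$-bounded and commutes with the $z_j$. It is therefore multiplication by the entire function $\phi(1)$. It commutes with the $U_\la$ exactly when this function descends to a section of $L^{b-a}$.

\emph{Step 2: $\TT$ maps $\CC_\theta$ to $\Hol(T_\theta)$.}
Let $F\in\CC_\theta$. Apply parts (b) and (c) of Lemma \ref{ratlem} at classes $\xi'<\theta<\xi''$ near $\theta$, and then Proposition \ref{stdprop}. Part (b) shows that, as a complex of $A$-modules, $\TT F$ is a summand of an iterated extension of objects $P[i]$ with $P$ finitely generated projective and $i\ge0$. So it is perfect and has no cohomology in positive degrees. Part (c) gives the same statement with $i\le0$. So $\TT F$ has no cohomology in negative degrees, and $\Ext^1_A(\TT F,M)=0$ for every module $M$. Thus $\TT F$ is a finitely generated projective $A$-module.

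\emph{Step 3: every holomorphic bundle $E$ comes from $\CC_\theta$.}
By Lemma \ref{hodgelem}, applied to the generators $L^a$, the cohomological functor $G\mapsto\Hom(\TT G,E)$ is of finite type. Every such functor on $D^b(X)$ is representable \cite[Thm.~1.1]{BV}. So there are an object $F$ and a morphism $\phi:\TT F\to E$ that induces isomorphisms on $\Hom(\TT G,\cdot\,)$ for all $G$. Proposition \ref{vanprop}(b) and (\ref{Ceq}) show that $F\in\CC_\theta$. By Step 2, $E_1=\TT F$ is a holomorphic bundle.

The map $\Ext_R^g(E_1,E_1)\to\Ext_R^g(E_1,E)$ induced by $\phi$ is bijective. By Lemma \ref{hodgelem}, so is its transpose $\Hom_R(E,E_1)\to\Hom_R(E_1,E_1)$. Hence $\phi$ is a split injection and $E=E_1\oplus E_2$, where $\Hom(\TT G,E_2)=0$ for all $G$. Proposition \ref{vanprop}(c) gives $E_2=0$.

\emph{Step 4: the derived equivalence.}
Let $E=\TT F$ and $E'$ be holomorphic bundles. Choose $\xi<\theta$ close to $\theta$, and a morphism $P\to F$ as in Lemma \ref{ratlem}(b). Its cone lies in $D_\xi^{\le-1}$, so $\TT P\to E$ is a surjection of holomorphic bundles. By Proposition \ref{vanprop}(b), $\Ext_R^{>0}(\TT P,E')=0$.

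Thus every class in $\Ext^{>0}_R(E,E')$ is killed by an admissible surjection in $\Hol(T_\theta)$. By dimension shifting, as in \cite[3.1.16]{BBD}, these groups agree with the Yoneda groups of $\Hol(T_\theta)$. So $D^b(\Hol(T_\theta))\to D(R)$ is fully faithful. Its image lies in $\TT(D^b(X))$ and contains the generators $\TT(L^a)$. It is thick, because the bounded derived category of an idempotent complete exact category is idempotent complete \cite[Thm.~2.8]{BS}. So the two images coincide.
\end{proof}

\subsection{Regular classes}

\begin{defi}
A class $\theta$ is \emph{regular} if $\CC_\theta$ is the heart of a bounded $t$-structure on $D^b(X)$.
\end{defi}

If $\theta$ is regular, then $\TT$ is $t$-exact for this $t$-structure and the standard one on $D(R)$. Hence $\Hol(T_\theta)$ is abelian, and its kernels and cokernels are those of $A$-modules. The aisle is $D_\theta^{\le0}$. Indeed, the aisle is contained in $D_\theta^{\le0}$ by (\ref{Ceq}), and objects of $\TT(D_\theta^{\le0})$ have no cohomology in positive degrees by Lemma \ref{ratlem}(b).

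\begin{thm}\label{genericthm}
For every abelian variety $X$ the regular classes form a dense $G_\delta$ subset of $\NS_\R$. They also form a dense $G_\delta$ subset of the line spanned by any polarization.
\end{thm}

\begin{proof}
For $F\in D^b(X)$, let $O_F$ be the set of $\theta$ for which there is a finite tower $0=F_a\to F_{a+1}\to\dots\to F_b=F$ with the cone of $F_{i-1}\to F_i$ in $\CC_\theta[-i]$. By Theorem \ref{equivthm} there are no negative extensions between objects of $\CC_\theta$. So $\theta$ is regular if and only if it lies in every $O_F$.

Each $O_F$ is open, because the condition $G\in\CC_\theta$ is open in $\theta$. Fix a rational class $\xi$, and consider the cohomology objects of $F$ for the $t$-structure of $\xi$. By Lemma \ref{ratlem}(d), they all lie in $D_\eta^{\le0}\cap D_\xi^{\ge0}$ for some $\eta<\xi$. By (\ref{Ceq}), $O_F$ contains every $\theta$ with $\eta<\theta<\xi$. Hence $O_F$ is dense in $\NS_\R$, and in the line spanned by any polarization.

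By Baire's theorem it remains to show that there are only countably many sets $O_F$. Choose a model of $X$ over a countable algebraically closed field $k\subset\C$. The group $\operatorname{Aut}(\C/k)$ acts on $D^b(X)$ by semilinear exact autoequivalences. It acts trivially on $\NS(X)$, so it preserves each $\WW_\xi$ and each $\CC_\theta$. Thus $O_F$ depends only on the orbit of $F$.

Let $k'\subset\C$ be a countable algebraically closed field of infinite transcendence degree over $k$. Every $F$ is defined over a finitely generated extension of $k$, so its orbit contains an object defined over $k'$. There are only countably many such objects.
\end{proof}

\begin{rem}
If $\theta\in O_F$ and $\xi$ is near $\theta$, then $\dim\Ext^i(W,F)$ does not depend on $W\in\WW_\xi$. Taking $F\in\WW_\theta$ shows that a rational class is never regular. So the complement of the set in Theorem \ref{genericthm} is dense as well.
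\end{rem}

\subsection{Abelian surfaces}

\begin{thm}\label{surfthm}
Let $g=2$. Assume that $\chi_\theta(F)\ne0$ for every $F\in D^b(X)$ with $\ch(F)\ne0$ and $\chi(F,F)\le0$. Then $\theta$ is regular. In particular, every transcendental class is regular.
\end{thm}

\begin{proof}
Put $e(F)=\dim\Ext^1(F,F)$. We use two known facts. The first is that $e(F)\ge2$ for $F\ne0$ (\cite[Lemma 15.1]{Br}, \cite[Lemma 4.1]{P3}). The second is Mukai's lemma \cite{M3}: for a triangle $F'\to F\to F''$ with $\Hom(F',F'')=0$ one has $e(F')+e(F'')\le e(F)$. It holds because $\Hom(F',F'')$ and its Serre dual $\Ext^2(F'',F')$ vanish, so that $\Ext^1(F',F')\oplus\Ext^1(F'',F'')$ survives in the spectral sequence for $\Ext^*(F,F)$.

\emph{Step 1: truncations stabilize.}
For $\eta<\xi$ we have $\tau_\eta^{\le0}F=\tau_\eta^{\le0}\tau_\xi^{\le0}F$. Hence $e(\tau_\eta^{\le0}F)\le e(\tau_\xi^{\le0}F)\le e(F)$, and the first inequality is strict unless the two truncations coincide. So the truncations of $F$ are eventually constant along every monotone sequence of rational classes.

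Let $L$ be very ample. Choose rational classes $\xi'_n$ increasing to $\theta$ and $\xi''_n$ decreasing to $\theta$, with $\xi''_n-\xi'_n=4^{-n}c_1(L)$. Let $\HH$ be the category of objects that lie in the heart of $\xi'_n$ for all large $n$. By stabilization, $\HH$ is the heart of a bounded $t$-structure with aisle $D_\theta^{\le0}$. This much is Polishchuk's theorem \cite[Prop.~4.4]{P3}. Clearly $\CC_\theta\subset\HH$, and we must prove equality.

\emph{Step 2: $\chi_\theta(G)>0$ for every nonzero $G\in\HH$.}
Let $n$ be large. By Lemma \ref{ratlem}, $\Ext^i(W,G)=0$ for $i\ne0$ and $W\in\WW_{\xi'_n}$. Since $\Psi$ kills no nonzero object, $\chi_{\xi'_n}(G)>0$. Thus $\ch(G)\ne0$ and $\chi_\theta(G)\ge0$.

Suppose that $\chi_\theta$ vanishes on some nonzero $G\in\HH$, and choose such a $G$ with $\dim\End(G)$ minimal. Then $\chi_\theta$ also vanishes on the subobjects of $G$. The image of a nonzero noninvertible endomorphism would have a smaller endomorphism algebra, so $\End(G)=\C$. Therefore $\chi(G,G)=2-e(G)\le0$, contrary to the hypothesis.

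\emph{Step 3: $\HH\subset\CC_\theta$.}
Let $G\in\HH$, and let $G'$ be the stable value of $\tau^{\le-1}_{\xi''_n}G$. By (\ref{Ceq}) it suffices to show that $G'=0$. The cone of $G'\to G$ lies in $D^{\ge0}_{\xi''_n}\subset D^{\ge0}_{\xi'_n}$, so $G'\in D^{\ge0}_{\xi'_n}$ for large $n$. Hence the $\HH$-cohomology objects $G^i$ of $G'$ vanish for $i<0$.

Let $i\ge0$. We follow the continuity argument of \cite{JP}. Let $k=2^n$, let $m:X\to X$ be multiplication by $k$, and let $W\in\WW_{\xi'_n}$. The bundle $W\otimes m_*\OO$ is a sum of $k^4$ members of $\WW_{\xi'_n}$, and $W\otimes m_*L^{-1}$ is a sum of members of $\WW_{\xi''_n}$. So for large $n$ the complex $Y=m^*(W^\vee\otimes G')$ satisfies
$$\dim H^i(X,Y)=k^4\rk(W)\chi_{\xi'_n}(G^i),\qquad H^i(X,Y\otimes L)=0.$$
It follows that $H^i(X,Y)$ is a quotient of $H^{i-1}(\Gamma,(Y\otimes L)|_\Gamma)$, where $\Gamma\in|L|$ is a fixed smooth curve.

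Write $G'$ as a summand of an iterated extension of finitely many shifted line bundles $L_j$. The restriction of $m^*(W^\vee\otimes L_j)\otimes L$ to $\Gamma$ is semistable, of rank $\rk W$ and slope $O(k^2)$. So its total cohomology has dimension $O(k^2\rk W)$. We conclude that $\chi_{\xi'_n}(G^i)=O(k^{-2})$, and so $\chi_\theta(G^i)=0$. By Step 2, $G^i=0$. Thus $G'=0$.

Finally, on a surface $\chi_\theta(F)$ is a nonzero polynomial in $\theta$ whenever $\ch(F)\ne0$. So transcendental classes satisfy the hypothesis.
\end{proof}

\subsection{Curves of genus three}\label{curvesec}

Let $C$ be a smooth projective curve of genus $3$, embedded in its Jacobian $J$. Identify $\hat J$ with $J$ by the principal polarization $\Theta$. Identify $\NS(J)_\R$ with the space of Rosati-symmetric elements of $\End(J)_\R$, which act as self-adjoint operators on the three-dimensional space $\operatorname{Lie}(J)$. Then $\Theta$ is the identity operator, $\xi\cdot C=\tr\xi$ and $\xi^3/6=\det\xi$. The inverse in (W3) is the inverse operator.

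Let $F_d$ be a line bundle of degree $d$ on $C$, regarded as a sheaf on $J$. For $i=0,1$ set
$$h^i_d(\xi)=\min_{W\in\WW_\xi}\frac{\dim\Ext^i(W,F_d)}{\rk W},\qquad u(\xi)=h^1_1(\xi).$$
The minimum is the value at a general $W$. It does not depend on the line bundle of degree $d$, and it is unchanged if $C$ is replaced by a translate of $\pm C$. Riemann--Roch and Serre duality on $C$ give
\begin{equation}\label{RR}
h^0_1(\xi)=u(\xi)+\tr\xi-1,\qquad h_3^0(-\xi)=u(\xi).
\end{equation}
The bundle $W^\vee|_C$ is semistable of slope $\tr\xi$. Together with (\ref{RR}) this shows that
\begin{equation}\label{signs}
u(\xi)>0\ \text{ if }\ \tr\xi<1,\qquad u(\xi)=0\ \text{ if }\ \tr\xi>3.
\end{equation}
Tensoring by a line bundle shows that $u(\xi+N)=u(\xi)$ for every traceless $N\in\NS(J)$.

\begin{lem}\label{reclem}
Let $N\in\NS(J)$ be traceless. Suppose that $N+\eta$ has two eigenvalues greater than $1$ and one negative eigenvalue. Then $\xi=(N+\eta)^{-1}$ satisfies
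$$u(\xi)=1-\tr\xi-\det(\xi)\,u(\eta).$$
\end{lem}

\begin{proof}
We first recall the classical computation of $\Phi(F_1)$. Locally it is a two-term complex of vector bundles in degrees $0$ and $1$. The twists of $F_1$ by $\Pic^0(J)$ that have a section form a translate $C'$ of $\pm C$. So $\Phi(F_1)=G[-1]$, where the sheaf $G$ has projective dimension at most $1$ and is invertible outside $C'$. Hence $G=I_Z\otimes M$, with $M$ a line bundle and $Z$ a subscheme supported on $C'$ without embedded or isolated points.

From $\ch(F_1)=\Theta^2/2-[\mathrm{pt}]$ we get $\ch(G)=1+\Theta$. So $M$ has class $\Theta$ and $[Z]=\Theta^2/2=[C']$, which forces $Z=C'$. We obtain an exact sequence
$$0\to G\to M\to M|_{C'}\to0,\qquad \deg M|_{C'}=3.$$

Put $\zeta=N+\eta$ and let $W\in\WW_\xi$. By (W3), $\Phi(W)=W'[-2]$ with $W'\in\WW_{-\zeta}$ and $\rk W'=|\det\xi|\rk W$. The correspondence $W\mapsto W'$ is bijective. The slope $1-\zeta$ of $W'^\vee\otimes M$ is nondegenerate with two negative eigenvalues, so $\Ext^i(W',M)=0$ for $i\ne2$. Therefore
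$$\Hom(W,F_1)\simeq\Ext^1(W',G)\simeq\Hom(W',M|_{C'}).$$
This gives $h_1^0(\xi)=|\det\xi|\,h^0_3(-\zeta)=|\det\xi|\,u(\eta)$. Now use (\ref{RR}) and the inequality $\det\xi<0$.
\end{proof}

Assume from now on that $J$ has Picard number at least $2$. Let $\NN$ be the set of traceless $N\in\NS(J)$ having two eigenvalues greater than $6$. The third eigenvalue is then less than $-12$. Let $B\subset\NS(J)_\R$ be the open ball of radius $2$ for the operator norm, and for $N\in\NN$ put
$$f_N(x)=(N+x)^{-1},\qquad x\in\overline B.$$
Lemma \ref{reclem} applies to all rational $\eta\in B$. The map $f_N$ is birational over $\Q$. It sends $\overline B$ into the ball of radius $1/4$, with Lipschitz constant at most $1/16$. Its differential is $y\mapsto-f_N(x)\,y\,f_N(x)$ and $B$ is convex, so $f_N$ reverses the order $<$ on $B$.

For a word $w=N_1\cdots N_k$ in $\NN$ write $f_w=f_{N_1}\circ\dots\circ f_{N_k}$. Every infinite sequence in $\NN$ defines a convergent continued fraction
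$$\lim_{k\to\infty}f_{N_1\cdots N_k}(0)=\big(N_1+(N_2+(N_3+\cdots)^{-1})^{-1}\big)^{-1}.$$
Let $\KK_J$ be the set of these limits.

We say that a function on rational classes is \emph{polynomial above} (resp. \emph{below}) $\theta$ if it agrees with a polynomial at all rational $\xi>\theta$ (resp. $\xi<\theta$) in some neighbourhood of $\theta$.

\begin{prop}\label{fracprop}
(a) The set $\KK_J$ is not contained in a countable union of proper real algebraic subsets of $\NS(J)_\R$.

\noindent
(b) If $\theta\in\KK_J$, then $u$ is polynomial neither above nor below $\theta$.
\end{prop}

\begin{proof}
(a) There is a nonzero traceless $N_0\in\NS(J)$. If it is degenerate, its eigenvalues are $a,0,-a$, and we replace it by $3N_0^2-\tr(N_0^2)$, which is traceless and nondegenerate. After multiplying by a suitable integer we may assume that $N_0\in\NN$.

For every traceless $N\in\NS(J)$ we have $N+mN_0\in\NN$ for all large $m$. So $\NN$ is Zariski dense in the traceless hyperplane. Also
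$$\tr(N_0^{-1})=-\frac{\tr(N_0^2)}{2\det N_0}\ne0.$$
Hence the points $N+(mN_0)^{-1}$, with $N\in\NN$ and $m\ge1$, are Zariski dense in infinitely many parallel hyperplanes, and thus in $\NS(J)_\R$. It follows that for every word $w$ the points $f_{wNN'}(0)$, with $N,N'\in\NN$, are Zariski dense.

Let $Q$ be a nonzero real polynomial and $w$ a word. We can extend $w$ to a word $w'$ with $Q(f_{w'}(0))\ne0$. As $m\to\infty$ the sets $f_{mN_0}(\overline B)$ shrink to $0$. So appending the letter $mN_0$ with $m$ large gives a word $w''$ such that $Q$ has no zero on $f_{w''}(\overline B)$. Doing this successively for a sequence of polynomials produces a point of $\KK_J$ at which none of them vanishes.

(b) Let $w$ consist of the first $k$ letters of the sequence defining $\theta$. Then $\theta=f_w(\theta_k)$ with $\|\theta_k\|\le1/4$. Consider the convex open set $B_k=\{x\in B: x>\theta_k\}$. The sets $f_w(B_k)$ shrink to $\theta$ as $k\to\infty$. They lie above $\theta$ for even $k$ and below $\theta$ for odd $k$.

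Suppose that $u$ is polynomial on one side of $\theta$. Then it is polynomial on $f_w(B_k)$ for some $k$. Applying Lemma \ref{reclem} $k$ times, we see that on the rational points of $B_k$ the function $u$ agrees with a rational function that has no poles in $B_k$. By (\ref{signs}) this function vanishes near $\frac32\Theta\in B_k$, so it vanishes identically. But $\frac3{10}\Theta\in B_k$, and $u(\frac3{10}\Theta)>0$ by (\ref{signs}). This is a contradiction.
\end{proof}

\subsection{Nonabelian categories of holomorphic bundles}

\begin{thm}\label{counterthm}
Suppose that $X$ contains an abelian threefold of Picard number at least $2$. Then there is a set $\KK\subset\NS_\R$, not contained in a countable union of proper real algebraic subsets, such that the following holds for every $\theta\in\KK$.

\noindent
(a) Some morphism in $\Hol(T_\theta)$ has neither a kernel nor a cokernel in this category.

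\noindent
(b) The preaisle $D_\theta^{\le0}$ is not the aisle of a $t$-structure on $D^b(X)$.

\noindent
In particular, (a) and (b) hold for uncountably many transcendental classes $\theta$.
\end{thm}

\begin{proof}
Every complex abelian threefold is isogenous to the Jacobian of a smooth curve. Indeed, such Jacobians form a dense open subset of the moduli space $\mathcal A_3$, and isogeny classes are dense in $\mathcal A_3$ because $\operatorname{Sp}_6(\Q)$ is dense in $\operatorname{Sp}_6(\R)$. So there is a homomorphism $j:J\to X$ with finite kernel, where $J$ is as in \S\ref{curvesec} and has Picard number at least $2$.

Up to isogeny, $j$ is the inclusion of the first factor in a product $J\times X'$. Hence $j^*:\NS_\R\to\NS(J)_\R$ is surjective and defined over $\Q$. Let $\KK$ be the preimage of $\KK_J$. It is not contained in a countable union of proper algebraic subsets, by Proposition \ref{fracprop}(a).

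Fix $\theta\in\KK$ and put $F=j_*F_1$. For $W\in\WW_\xi$ the group $\Ext^i(W,F)=\Ext^i(j^*W,F_1)$ vanishes unless $i=0,1$. By (W2) and the surjectivity of $\Pic^0(X)\to\Pic^0(J)$, the general value of $\dim\Ext^1(W,F)/\rk W$ is $u(j^*\xi)$.

We claim that $u\circ j^*$ is polynomial neither above nor below $\theta$. Suppose it agrees with a polynomial $q$ on the rational points of $U=\{x>\theta\}\cap O$, where $O$ is a ball centred at $\theta$. The derivatives of $q$ along $\ker j^*$ then vanish, so $q$ factors through $j^*$. Hence $u$ is polynomial on $j^*U$. This set contains every $y>j^*\theta$ near $j^*\theta$: to obtain a preimage, add to $\theta$ the class $y-j^*\theta$ on $J$ and a small ample class on $X'$. This contradicts Proposition \ref{fracprop}(b). The argument below $\theta$ is the same. Since $\chi(W,F)/\rk W$ is a polynomial in $\xi$, we have proved:
\begin{itemize}
\item[($*$)] For $i=0,1$, the general value of $\dim\Ext^i(W,F)/\rk W$ on $\WW_\xi$ is polynomial neither above nor below $\theta$.
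\end{itemize}

(a) Choose $\xi_0<\theta$. Since $F[1]\in D_{\xi_0}^{\le0}$, Lemma \ref{ratlem}(b) gives an exact triangle
$$F\to G\xrightarrow{\ f\ }P\to F[1],$$
where $P\in\CC_\theta$ is a vector bundle and $G\in D^{\le0}_{\xi_0}$. As $G$ is a sheaf, it lies in $D_\xi^{\ge0}$ for every $\xi$. So $G\in\CC_\theta$. For $\xi$ near $\theta$ and $W\in\WW_\xi$ we have an exact sequence
$$0\to\Hom(W,F)\to\Hom(W,G)\to\Hom(W,P)\to\Ext^1(W,F)\to0.$$

Suppose that $f$ has a kernel $G_0$ in $\CC_\theta$. For $\xi<\theta$ we have $W\in\CC_\theta$, so $\Hom(W,F)\simeq\Hom(W,G_0)$. For $\xi$ near $\theta$ this space has dimension $\rk(W)\chi_\xi(G_0)$, contradicting ($*$).

Suppose that $f$ has a cokernel $G_1$ in $\CC_\theta$. For $\xi>\theta$ we have $W[g]\in\CC_\theta$, and $\Hom(\,\cdot\,,W[g])\simeq\Hom(W,\cdot\,)^*$ by Serre duality. So $\Ext^1(W,F)\simeq\Hom(W,G_1)$. For $\xi$ near $\theta$ this space has dimension $\rk(W)\chi_\xi(G_1)$, again contradicting ($*$). By Theorem \ref{equivthm}, $\TT(f)$ is the required morphism.

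(b) Suppose that $D_\theta^{\le0}$ is an aisle, and let $G_0\to F$ be the corresponding truncation. For $\xi<\theta$ we have $\WW_\xi\subset D_\theta^{\le0}$, so $\Ext^i(W,G_0)\simeq\Ext^i(W,F)$ for all $i\le0$ and $W\in\WW_\xi$. If in addition $\xi$ is near $\theta$, then $G_0\in D_\xi^{\le0}$, so $\Ext^{>0}(W,G_0)=0$. Thus $\dim\Hom(W,F)=\rk(W)\chi_\xi(G_0)$ for all such $\xi$. This contradicts ($*$).
\end{proof}

\end{document}
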